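# A short proof of the $t^{1/3}$ growth of the Lagrangian flow in planar perfect fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Said proved that, for planar Euler solutions whose vorticity has finite Sobolev smoothness, a data-dependent norm of the Lagrangian flow grows at least like $t^{1/3}$. His proof uses paradifferential calculus. We give a short proof that uses only the chain rule, Plancherel's theorem, and the Hölder, Sobolev and Poincaré inequalities. It applies to every nonzero vorticity in $H^s(\mathbb R^2)$, $s>1$, and gives growth of the ordinary Sobolev norm. The starting point is the rotation functional that Alazard and Said introduced on the torus.

## 1. Introduction

### Setting

Let $s>1$ and $0\ne\omega_0\in H^s(\mathbb R^2)$. Consider the global solution of the Euler equations and its flow:
$$
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\Delta^{-1}\omega,\qquad \partial_t\Phi_t=u(t)\circ\Phi_t,\qquad \Phi_0=\mathrm{id}.
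$$
As in [4], we take the Cauchy theory as given. We use only these standard properties of the solution:

- $Du$ and $D\Phi_t-I$ belong to $C([0,\infty);H^s)$;
- $\Phi_t$ is a $C^1$ diffeomorphism with $\det D\Phi_t=1$, and $\omega(t)\circ\Phi_t=\omega_0$.

If $\omega_0$ decays slowly, $u$ is determined only up to a spatial constant, which does not affect $D\Phi_t$. We write $\|\cdot\|_r$ for the $L^r$ norm and use the unitary Fourier transform. The constants $C$ depend only on $s$.

### Known results

Put $d_f(\lambda)=\|\hat f\|_{L^2(|\xi|\ge\lambda)}$. Let $\|f\|_{\omega_0}\in[0,\infty]$ be the infimum of the constants $K$ such that $d_f(\lambda)\le K d_{\omega_0}(\lambda)$ for all $\lambda>0$. The main theorem of Said [4, Theorem 1.2, made precise in Corollary 1.9], also presented in [5], is the following.

> If $\omega_0\in H^s(\mathbb R^2)$, $s>1$, satisfies the doubling condition $\inf_{\lambda>0} d_{\omega_0}(2\lambda)/d_{\omega_0}(\lambda)>0$, then $\|D\Phi_t-I\|_{\omega_0}$ blows up at least like $t^{1/3}$.

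The proof quantifies a Lyapunov function of Shnirelman [6]. It uses paraproducts, Alinhac's paracomposition, symbolic calculus, convergence rates for semiclassical measures, and a propagation theorem for the norm $\|\cdot\|_{\omega_0}$. It ends [4, §4.2] with the inequality
$$
\|D\Phi_t\|_\infty\,\|D\Phi_t-I\|_{\omega_0}\ge c\int_0^t\|D\Phi_\tau\|_\infty^{-1}\,d\tau .
$$
Since $\|D\Phi_t\|_\infty\lesssim 1+\|D\Phi_t-I\|_{\omega_0}$, this gives
$$
\sup_{0\le t\le T}\|D\Phi_t-I\|_{\omega_0}\ge c\,T^{1/3}\qquad\text{for all large }T. \tag{1}
$$
This is the sense in which the rate is established. The inequality gives no rate at each individual time: it holds if both norms are replaced by a function $f\ge1$ with $1/f$ integrable, and such an $f$ may equal $1$ at every integer. We do not claim a rate at each individual time either.

More recently, Alazard and Said [1, Theorem 1.7] proved that $\sup_t\|D\Phi_t\|_\infty=\infty$ for nonzero mean-zero data, either on $\mathbb T^2$ or compactly supported in $\mathbb R^2$. That theorem gives no rate. In the plane they use a dilation identity due to Shankar. On the torus they introduce the functional $\int\omega_0\theta$, where $\theta$ is the angle in the polar decomposition of $D\Phi_t$. They show that its derivative is at least $\|\omega_0\|_2^2/(4\|D\Phi_t\|_\infty^2)$ [1, Theorem 3.5].

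### The result

Set
$$
n(t)=1+\|D\Phi_t-I\|_{H^s}.
$$

**Theorem.** *For every $s>1$, every nonzero $\omega_0\in H^s(\mathbb R^2)$ and every $R>0$,*
$$
\big|\{t\ge0:\ n(t)\le R\}\big|\le \frac{C R^3}{\|\omega_0\|_2}. \tag{2}
$$
*In particular, $\max_{[0,T]}n\ge (\|\omega_0\|_2\,T/C)^{1/3}$ for every $T>0$.*

This contains Said's theorem. Indeed, by Fubini,
$$
\|f\|_{H^s}^2=d_f(0^+)^2+\int_0^\infty d_f(\lambda)^2\,\frac{d}{d\lambda}(1+\lambda^2)^s\,d\lambda ,
$$
so $\|f\|_{H^s}\le\|\omega_0\|_{H^s}\|f\|_{\omega_0}$. Hence
$$
\|D\Phi_t-I\|_{\omega_0}\ge\frac{n(t)-1}{\|\omega_0\|_{H^s}}, \tag{3}
$$
and (1) follows.

### What is new

The statement is stronger than that of [4] in three ways.

- There is no doubling condition, so smooth data are included.
- The growth occurs already in the weaker norm $H^s$.
- The constant depends on the datum only through $\|\omega_0\|_2$.

Section 3 adds that $n(t)\to\infty$ and that the left side of (2) is in fact $o(R^3)$.

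The functional we use, and its monotonicity on the torus, are due to [1]. Step 1 below gives a self-contained derivation in the plane. On the torus, Poincaré's inequality then gives the rate at once. In the plane there is no such inequality, and $\omega_0$ need not be integrable or have finite energy. The Sobolev estimate that replaces it gives only $t^{1/4}$. The new ingredients are a weighted bound for the angle (Step 2) and a Riccati inequality (Step 3), which together give the exponent $1/3$ without loss.

The auxiliary theorems of [4], namely the propagation of $\|\cdot\|_{\omega_0}$ and the paradifferential Lyapunov identity, are neither used nor reproved.

## 2. Proof of the theorem

Lowering $s$ lowers $n$, so we may assume that $s=1+\delta$ with $0<\delta<1$. Write $a=\|\omega_0\|_2$.

### Step 1. The vorticity-weighted angle increases

Identify $\mathbb R^2$ with $\mathbb C$, and let $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$. Put
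$$
p=\partial\Phi_t,\qquad q=\bar\partial\Phi_t,\qquad \sigma=(\bar\partial u)\circ\Phi_t .
$$
The condition $\det D\Phi_t=1$ reads $|p|^2-|q|^2=1$. In particular $|p|\ge1$ and $|q|<|p|$.

Since $\operatorname{div}u=0$, we have $\partial u=i\omega/2$. By Plancherel, $\|\bar\partial u\|_2=\|\partial u\|_2$. The chain rule and area preservation therefore give
$$
\dot p=\tfrac i2\,\omega_0\,p+\sigma\bar q,\qquad \int|\sigma|^2=\frac14\int\omega_0^2. \tag{4}
$$

Define $\theta(t,x)=\int_0^t\operatorname{Im}(\dot p/p)\,d\tau$. Then $\theta$ is continuous, $p=|p|e^{i\theta}$, and
$$
\dot\theta=\tfrac12\omega_0+\operatorname{Im}(\sigma\bar q/p).
$$
Thus $\|\dot\theta\|_2\le a$ and $\|\theta(t)\|_2\le at$. Set
$$
L(t)=\int\omega_0\,\theta\,dx,\qquad E(t)=\|\omega_0/p\|_2 .
$$
The function $L$ is Lipschitz and $L(0)=0$. Using $xy\le x^2+y^2/4$ and then (4), we get for almost every $t$
$$
L'\ \ge\ \int\Big(\frac{\omega_0^2}{2}-|\sigma|^2-\frac{\omega_0^2|q|^2}{4|p|^2}\Big)
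=\frac14\int\omega_0^2\Big(1-\frac{|q|^2}{|p|^2}\Big)=\frac{E^2}{4}. \tag{5}
$$

### Step 2. A bound for the angle at a fixed time

The following lemma does not involve the Euler equations.

**Lemma.** *Let $0<\delta<1$ and $n\ge1$. Let $p=\rho e^{i\theta}$ on $\mathbb R^2$, where $\rho\ge1$ and $\theta\in L^2$ is real and continuous. If $\|p-1\|_{H^{1+\delta}}\le n$, then*
$$
\|\theta\|_2\le Cn^2,\qquad \|\theta\|_\infty\le Cn,\qquad \|p\,\theta\|_2\le Cn^2 .
$$

*Proof.* Locally, $\log\rho+i\theta$ is a branch of $\log p$. Hence $\rho,\theta\in H^1_{\rm loc}$ and
$$
\nabla p=e^{i\theta}(\nabla\rho+i\rho\nabla\theta).
$$
In particular $|\nabla\rho|$ and $|\nabla\theta|$ are at most $|\nabla p|$.

*The $L^2$ bound.* Since $|p-1|^2=(\rho-1)^2+\rho|e^{i\theta}-1|^2$, both $|\sin\theta|$ and $1-\cos\theta$ are at most $|p-1|$. Apply the Sobolev inequality $\|g\|_2\le C\|\nabla g\|_1$ to $g=\theta-\sin\theta\in L^2$. As $\nabla g=(1-\cos\theta)\nabla\theta$, we obtain
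$$
\|\theta\|_2\le\|p-1\|_2+C\|p-1\|_2\|\nabla p\|_2\le Cn^2 .
$$

*The $L^\infty$ bound.* Fix a disc $B(x,r)$. Take a smooth cutoff $0\le\chi\le1$, equal to $1$ on $B(x,r)$ and supported in $B(x,2r)$, with $|\nabla\chi|\le C/r$. The function $w=\chi e^{i\theta}$ satisfies
$$
\|w\|_2\le Cr,\qquad \|\nabla w\|_2\le Cn,\qquad
\operatorname{Re}(\nabla p\cdot\nabla\bar w)=\nabla\rho\cdot\nabla\chi+\chi\rho|\nabla\theta|^2 .
$$
By Plancherel and Hölder,
$$
\Big|\int\nabla p\cdot\nabla\bar w\Big|\le\|p-1\|_{\dot H^{1+\delta}}\|w\|_{\dot H^{1-\delta}}
\le n\,\|w\|_2^{\delta}\,\|\nabla w\|_2^{1-\delta}\le Cn^{2-\delta}r^\delta .
$$
By the Sobolev embedding $H^\delta\subset L^{2/(1-\delta)}$,
$$
\Big|\int\nabla\rho\cdot\nabla\chi\Big|\le\|\nabla p\|_{2/(1-\delta)}\,\|\nabla\chi\|_{2/(1+\delta)}\le Cn\,r^\delta .
$$
Since $\rho\ge1$ and $n\ge1$, it follows that
$$
\int_{B(x,r)}|\nabla\theta|^2\le Cn^2\,(r/n)^\delta . \tag{6}
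$$

Let $m_j$ be the mean of $\theta$ over $B_j=B(x,2^{-j}n)$. The $L^2$ bound gives $|m_0|\le\|\theta\|_2/n\le Cn$. Poincaré's inequality and (6) give
$$
|m_{j+1}-m_j|\le C\|\nabla\theta\|_{L^2(B_j)}\le Cn\,2^{-j\delta/2}.
$$
By continuity $m_j\to\theta(x)$, so summing over $j$ yields $|\theta(x)|\le Cn$.

*The weighted bound.* Finally, $\|p\theta\|_2\le\|\theta\|_2+\|\theta\|_\infty\|p-1\|_2\le Cn^2$. ∎

The summation after (6) is Morrey's classical Dirichlet growth argument [3]. Interpolating against the bound $|e^{i\theta}|=1$ is a familiar device in the lifting theory of circle-valued maps [2].

### Step 3. A Riccati inequality

At each time $\|p-1\|_{H^s}\le n(t)$. So the lemma applies, and $\|p\|_\infty\le Cn$ by Sobolev embedding. Therefore
$$
a\le\|p\|_\infty E\le CnE,\qquad
|L|\le\|p\theta\|_2\,E\le Cn^2E. \tag{7}
$$
By (5) and (7), at almost every time with $n(t)\le R$ we have
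$$
a^2R^2+L^2\le CR^4L'. \tag{8}
$$
At these times,
$$
\frac{d}{dt}\arctan\frac{L}{aR}=\frac{aR\,L'}{a^2R^2+L^2}\ge\frac{a}{CR^3}.
$$
At almost all other times this derivative is nonnegative, by (5). Its integral over $[0,\infty)$ is at most $\pi/2$, which proves (2). Taking $R=\max_{[0,T]}n$ gives $T\le CR^3/a$, the last assertion of the theorem. ∎

## 3. Complements

The proof of the theorem is complete. The first two complements sharpen it, and by (3) they also hold for Said's norm. The last two recover the side statements that accompany the theorem in [4]. We keep the notation of Section 2.

**(a) The norm tends to infinity: $n(t)\to\infty$.**

Suppose that $n(t_j)\le R$ for some $t_j\to\infty$. The lemma gives $L(t_j)\le CaR^2$. Since $L$ is monotone, it is bounded, and so $\int_0^\infty E^2\,dt<\infty$ by (5).

By (4), $\big|\partial_t|p|^{-2}\big|\le2|\sigma|$. Hence $E^2$ is Lipschitz in time, with constant $a\|\omega_0\|_4^2$. An integrable Lipschitz function tends to zero. This contradicts the bound $E(t_j)\ge a/(CR)$ from (7).

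**(b) The left side of (2) is $o(R^3)$ as $R\to\infty$.** Consequently, for every $K$, the inequality $n(t)\ge Kt^{1/3}$ holds outside a set of times of density zero.

The maps $(\Phi_t-\Phi_t(0))/n(t)$ have gradients bounded in $C^\delta$. Thus every sequence $t_j\to\infty$ has a subsequence along which they converge in $C^1_{\rm loc}$ to some $\Psi$. By (a) and Fatou's lemma, $D\Psi\in L^2$.

The components of a diffeomorphism attain their extrema over a disc on its boundary, and this property passes to the limit. So, for $k=1,2$,
$$
\Big(\operatorname*{osc}_{B(0,r)}\Psi^k\Big)^2
=\Big(\operatorname*{osc}_{\partial B(0,r)}\Psi^k\Big)^2
\le2\pi r\int_{\partial B(0,r)}|D\Psi|^2 .
$$
Since $D\Psi\in L^2$, the right side tends to zero along a sequence $r\to\infty$. Hence $\Psi$ is constant.

It follows that $p/n\to0$ pointwise as $t\to\infty$, and Fatou's lemma gives $nE\to\infty$. Given $A>0$, we therefore have $A\le nE$ after some time $t_A$. Step 3, with $A$ in place of $a$, bounds the left side of (2) by $t_A+CR^3/A$. As $A$ is arbitrary, the claim follows.

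**(c) If $\sup_t\|D\Phi_t\|_\infty<\infty$, then $n(t)\ge ct$ for some $c>0$ and all $t$.**

In this case (5) gives $L(t)\ge c_0t$ with $c_0>0$. Divergences of test fields are dense in $L^2(\mathbb R^2)$, so choose $V\in C_c^\infty$ with $\|\omega_0-\operatorname{div}V\|_2\le c_0/(2a)$. Since $\|\theta\|_2\le at$ and $\|\nabla\theta\|_2\le n$, an integration by parts gives
$$
c_0t\le L(t)\le\|V\|_2\,n(t)+c_0t/2 .
$$

**(d) The theorem holds on $\mathbb T^2$ for nonzero $\omega_0\in H^s$ of mean zero.**

Step 1 is unchanged, and $\theta$ is periodic by its definition. Step 2 is not needed, because Poincaré's inequality gives $|L|\le Ca\|\nabla\theta\|_2\le Can$. Together with $a\le CnE$, this gives (7), and Step 3 applies.
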